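\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\def\ch{{\mathcal H}}
\def\cn{{\mathcal N}}
\def\car{{\mathcal R}}
\def\cu{{\mathcal U}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\tf{\widetilde\varphi}
\def\of{\overline\varphi}
\def\sa{{\mathrm{sa}}}
\def\itm#1{\item[$(#1)$]}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\title{Noncommutative Riemann integration\\
and a Lebesgue criterion for weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a C$^*$-algebra $\ca$ with a lower semicontinuous weight $\f$, a selfadjoint operator is called Riemann measurable if it can be enclosed between uniformly bounded elements of $\ca$ whose differences have arbitrarily small weight. Guido and Isola proved that such operators span a C$^*$-algebra when $\f$ is a semifinite trace. We find all the weights for which this holds in every faithful representation: the support of $\f$ in $\ca^{**}$ has to be central away from the minimal projections of $\ca$. This includes all KMS weights and all semicontinuous traces. If $\ca$ is separable, the condition is necessary and sufficient in each single faithful representation.

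The proof rests on a noncommutative form of Lebesgue's criterion, valid for every semicontinuous weight. We also show that Riemann measurable operators always lift to the universal representation, which answers a question of Guido and Isola, and we confirm their conjecture that very tight cuts need not exist.
\end{abstract}

\section{Introduction.}

In this paper we determine the semicontinuous weights on a C$^*$-algebra whose Riemann measurable operators form a C$^*$-algebra. We then study how these operators depend on the representation.

\medskip

Noncommutative Riemann integration was introduced by Guido and Isola \cite{GI}, who used it to construct singular traces on C$^*$-algebras and Novikov--Shubin numbers for open manifolds. Their starting point is a C$^*$-algebra $\ca$ of operators with a semicontinuous semifinite trace $\tau$. A selfadjoint $x\in\ca''$ is Riemann measurable if there are uniformly bounded $a^\pm_\eps\in\ca$ with
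$$
a^-_\eps\le x\le a^+_\eps,\qquad \tau(a^+_\eps-a^-_\eps)<\eps .
$$
Their main theorem \cite[Theorem 2.4]{GI} says that these operators span a C$^*$-algebra, that the trace and its GNS representation extend to this algebra, and that repeating the construction gives nothing new. As far as we know, the theorem has not been taken beyond semifinite traces.

The definition makes sense for any weight $\f$. The proof in \cite{GI} does not carry over, since it relies on the tracial inequality $\tau(b^*db)\le\|b\|^2\tau(d)$ for $d\geq0$. In fact the theorem is false for some faithful states.

We show that the answer depends only on the null projection $n\in\ca^{**}$ of $\f$, the complement of its support. Let $z_\ca$ be the supremum of the minimal projections of $\ca$. The Riemann measurable operators form a C$^*$-algebra in every faithful representation if and only if $n(1-z_\ca)$ is central, and the other conclusions of Guido and Isola then hold as well (Theorem \ref{main}). The weight need not be densely defined or semifinite. The condition holds for traces and for KMS weights, so that the theory covers equilibrium states of type III and Haar weights of quantum groups. If the condition fails and $\ca$ is separable, there is no faithful representation in which the Riemann measurable operators are even closed under squares.

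\medskip

The main tool is a description of Riemann measurability which does not mention approximation. Let $\cb$ be any unital C$^*$-algebra containing $\ca$, and regard $\ca^{**}$ as a subalgebra of $\cb^{**}$. For every semicontinuous weight, a selfadjoint $x\in\cb$ is Riemann measurable if and only if
$$
x(1-n)\in\ca^{**}
$$
(Theorem \ref{lebesgue}). For $C(X)\subset\ell^\infty(X)$ this expresses the fact that $x$ has a single cluster value at almost every point, which is Lebesgue's criterion. When $n$ is central, stability under products follows in a few lines.

The difficulty in the criterion is that the Hahn--Banach theorem gives the inequalities $a^-\le x\le a^+$ only up to a small multiple of the identity, and the identity may have infinite weight or lie outside $\ca$. We remove the error by successive approximation, following the scheme of Brown's interpolation theorems \cite[Theorem 3.15]{Br1}, \cite[Theorem 2.2]{Br2}. The new point is a correction step which does not increase the weight, although $n$ need be neither open nor central. The first approximation comes from Krein's extremal extensions \cite{Krein}. An earlier result in the same spirit is Anderson's description of the unique extension of pure states by compressions \cite{An}. For the necessity of our condition we use the technique of Sait\^o's noncommutative Egorov theorem \cite{Saito}.

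\medskip

Two problems on bounded operators were left open in \cite{GI}. It is conjectured in \cite[Remark 2.5]{GI} that the elements $a^\pm_\eps$ cannot always be kept within the spectral bounds of $x$. Example \ref{tight} confirms this. In \cite[Remark 2.15]{GI} it is asked whether every Riemann measurable operator is the image of one in the universal representation, and whether this remains so when the bound on the $a^\pm_\eps$ is dropped. These are problems of Riesz interpolation, which in general is obstructed by the failure of the weak expectation property, as Kavruk showed \cite{Ka}. In Section \ref{sec:rep} we prove that both answers are nevertheless positive for traces. The first is positive for all semicontinuous weights. The second is positive whenever $n$ is central, and is negative for a suitable state.

No result of \cite{GI} is used in the proofs. General approximation lemmas are collected in the Appendix.

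\section{Riemann integration with respect to a weight.}\label{sec:main}

Let $\ca$ be a C$^*$-algebra and $\f:\ca_+\to[0,\infty]$ a weight which is semicontinuous, that is, lower semicontinuous in norm. The letter $\cb$ denotes a unital C$^*$-algebra containing $\ca$, and scalars stand for multiples of the unit. Representations are nondegenerate. Functionals and representations are extended normally to the bidual without change of notation. For standard facts on operator algebras see \cite{Ped}.

\begin{Dfn}
A {\it cut} for $x\in\cb_\sa$ is a sequence $(a_k,d_k)\in\ca_\sa\times\ca_+$ such that
$$
\pm(x-a_k)\le d_k,\qquad \f(d_k)\to0 .
$$
We denote by $\cu_\cb=\cu_\cb(\ca,\f)$ the linear span of the elements having a cut, and by $\car_\cb=\car_\cb(\ca,\f)$ the linear span of those having a norm bounded cut. The elements of $\car_\cb$ are called {\it Riemann measurable}. If $\pi$ is a faithful representation and $\cb=\pi(\ca)''$ we write $\cu_\pi$ and $\car_\pi$. For the universal representation we write $\cu(\ca,\f)$ and $\car(\ca,\f)$.
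\end{Dfn}

Setting $a_k^\pm=a_k\pm d_k$ one recovers the $\cu$-cuts and the $\car$-cuts of \cite{GI}. Cuts can be added and rescaled, so every selfadjoint element of $\cu_\cb$ has a cut, and every selfadjoint element of $\car_\cb$ has a bounded one.

For $c>0$ and $y\in\ca^{**}_+$ put
$$
D_c=\{d\in\ca_+:\f(d)\le c\},\quad F=\{\omega\in\ca^*_+:\omega\le\f\},\quad \tf(y)=\sup_{\omega\in F}\omega(y).
$$
Then $\tf=\f$ on $\ca_+$ (\cite{Combes}; see also Lemma \ref{density}). The {\it null projection} $n\in\ca^{**}$ is the complement of the supremum of the supports of the elements of $F$. Thus $\tf(y)$ depends only on $(1-n)y(1-n)$, and vanishes exactly when $y=nyn$. We write $n_0$ for the largest central projection below $n$.

A nonzero projection $q\in\ca$ is {\it minimal} if $q\ca q=\bc q$. Let $z_\ca\in\ca^{**}$ be the supremum of these projections. It commutes with the unitaries of $\ca+\bc1$, hence is central.

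\begin{Thm}\label{main}
Let $\f$ be a semicontinuous weight on a C$^*$-algebra $\ca$.
\begin{itemize}
\itm{i} The following are equivalent:
\begin{itemize}
\itm{a} $n(1-z_\ca)$ is central in $\ca^{**}$;
\itm{b} $\car_\pi$ is a C$^*$-algebra for every faithful representation $\pi$;
\itm{c} $\car(\ca,\f)$ is closed under squares.
\end{itemize}
If $\ca$ is separable, they are also equivalent to
\begin{itemize}
\itm{d} $\car_\pi$ is closed under squares for some faithful representation $\pi$.
\end{itemize}
\itm{ii} $\car_\cb$ is a C$^*$-algebra for every $\cb\supset\ca$ if and only if $n$ is central.
\itm{iii} Whenever $\car_\cb$ is a C$^*$-algebra, $\f$ has a unique extension to a weight $\of$ on it. This weight is semicontinuous, it is a trace if $\f$ is, and $(\car_\cb,\of)$ is a Riemann algebra, that is, $\car_\cb(\car_\cb,\of)=\car_\cb$.
\itm{iv} In the situation of $(iii)$, the GNS representation $\pi_\f$ extends to a representation $\rho:\car_\cb\to\pi_\f(\ca)''$, and $\rho$ is the GNS representation of $\of$.
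\end{itemize}
\end{Thm}

\begin{rem}\label{examples}
$(a)$ Suppose that $\f(a^*\cdot a)\le C_a\f$ for all $a$ in a total subset of $\ca+\bc1$. For these $a$ and $\omega\in F$ we get $\omega(a^*na)=0$. Hence $na(1-n)=0$ for all $a\in\ca$, and $n$ is central. This applies to any semicontinuous trace, with $a$ unitary. It also applies to any KMS weight, with $a$ entire analytic, because right multiplication by such an element is bounded on the GNS space \cite[Section 1]{KV}.

$(b)$ If $\f=\Phi\circ\pi_\f$ for a weight $\Phi$ on $\pi_\f(\ca)''$, uniqueness gives $\of=\Phi\circ\rho$. For semifinite traces we thus recover \cite[Theorem 2.4]{GI}.

$(c)$ For a bounded $\f$, centrality of $n$ means that the GNS vector is separating for $\pi_\f(\ca)''$. Faithfulness on $\ca$ is not enough. For the functional $a\mapsto\int_0^1\mathrm{tr}\,a(t)\,dt+a_{11}(0)$ on $C([0,1],M_2)$ we have $z_\ca=0$ and $n$ is not central, so no $\car_\pi$ is an algebra.

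$(d)$ Semicontinuity cannot be dropped. On $C_0(\br)\subset L^\infty(\br)$ take the trace equal to the Lebesgue integral on positive functions of compact support, and to $\infty$ on the others. Riemann measurable functions are then continuous off a compact set. So $\sum_{k\ge1}2^{-k}\chi_{[2k,2k+1]}$ is not Riemann measurable, although its partial sums are.

$(e)$ Separability cannot be dropped from the last equivalence in $(i)$. If $\ca$ consists of all bounded operators on $\ell^2$ and $\pi$ is the identity, then $\car_\pi=\ca$ for every $\f$. But $n(1-z_\ca)$ is not central for a pure state vanishing on the compact operators.
\end{rem}

We prove the theorem in three subsections. The first characterizes $\car_\cb$ for all $\f$ and $\cb$, the second gives the positive statements, and the third the converses.

\subsection{A Lebesgue criterion}

Let $\cn$ be the weak$^*$ closure of $\ca$ in $\cb^{**}$. It is canonically isomorphic to $\ca^{**}$, and is an ideal in the von Neumann algebra $\cn_1=\cn+\bc1$. We regard $n$, $n_0$, $z_\ca$ as elements of $\cn$, and put
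$$
s=1-n,\qquad s_0=1-n_0,
$$
where $1$ is the unit of $\cb$. Then $s_0$ is the central support of $s$ in $\cn_1$. When $\cb=\ca^{**}$, the subalgebras $\cb$ and $\cn$ of $\cb^{**}$ are in general two different copies of $\ca^{**}$.

\begin{Thm}\label{lebesgue}
Let $x\in\cb_\sa$, and let $\alpha$ and $\beta$ be the least and the greatest point of its spectrum. The following are equivalent:
\begin{itemize}
\itm{i} $x\in\car_\cb$;
\itm{ii} there are a bounded sequence $(a_k,d_k)\in\ca_\sa\times\ca_+$ and numbers $\delta_k\to0$ such that $\pm(x-a_k)\le d_k+\delta_k$ and $\f(d_k)\to0$;
\itm{iii} $xs\in\cn$;
\itm{iv} for every $\eps>0$ there are $a^\pm\in\ca_\sa$ such that
$$
\alpha-\eps\le a^-\le x\le a^+\le\beta+\eps,\qquad\f(a^+-a^-)\le\eps .
$$
\end{itemize}
In particular $\car_\cb$ is norm closed, and depends on $\f$ only through $n$.
\end{Thm}

The proof uses the following correction step. For $\delta>0$ and $t\geq0$ let $g_\delta(t)=(t/(t+\delta))^{1/2}$, so that
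\begin{equation}\label{gdelta}
g_\delta(t)^2(t+\delta)=t,\qquad(1-g_\delta(t))^2(t+\delta)=(\sqrt{t+\delta}-\sqrt t)^2\le\delta .
\end{equation}

\begin{Lemma}\label{correct}
Let $x\in\cb_\sa$ satisfy $xs\in\cn$. Suppose that $\pm(x-a)\le d+\delta$, where $a\in\ca_\sa$, $d\in D_c$ and $0<\delta\le1$. Then for every $\delta'>0$ there are $a'\in\ca_\sa$ and $d'\in D_c$ such that
$$
\pm(x-a')\le d'+\delta',\qquad\|a'-a\|,\ \|d'-d\|\le4\sqrt{\delta(\|d\|+1)}.
$$
\end{Lemma}

\begin{proof}
Put $z=x-a$ and $\kappa=\sqrt{\delta(\|d\|+1)}$. Define
$$
G=g_\delta(sds)+n,\qquad\hat a=a+z-GzG,\qquad\hat d=G(d+\delta)G .
$$
The operator $G$ is a positive contraction in $\cn$, so $\hat d\in\cn_+$. Since $x-\hat a=GzG$, we have $\pm(x-\hat a)\le\hat d$.

By hypothesis $y=z-nzn=sz+nzs$ belongs to $\cn$. As $Gn=n$, we get $z-GzG=y-GyG$. Hence $\hat a\in\cn$.

The first formula in (\ref{gdelta}) gives $s\hat ds=sds$, and therefore $\tf(\hat d)=\tf(d)\le c$. Since $1-G=(1-g_\delta(sds))s$, the second gives $(1-G)(d+\delta)(1-G)\le\delta$. By Lemma \ref{cutdown},
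$$
\|\hat a-a\|\le2\kappa,\qquad\|\hat d-d\|\le2\kappa+\delta\le3\kappa .
$$
By Lemma \ref{density}, $(\hat a,\hat d)$ lies in the weak$^*$ closure of $\ca_\sa\times D_c$. It remains to apply Lemma \ref{HB}, with error $\min(\delta',\kappa)$, to the six affine maps sending $(a',d')$ to $d'\pm(x-a')$, $3\kappa\pm(a'-a)$ and $3\kappa\pm(d'-d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
Clearly $(iv)\Rightarrow(i)\Rightarrow(ii)$.

$(ii)\Rightarrow(iii)$. Let $(y,m)\in\cn\times\cn_+$ be a weak$^*$ cluster point of $(a_k,d_k)$. Every $\omega\in F$ vanishes on $m$, so $ms=0$. From $0\le x-y+m\le2m$ we obtain $xs=ys\in\cn$.

$(iii)\Rightarrow(iv)$. We first solve the problem in $\cn$, by Krein's construction. Let $X=x-\alpha$, and let $P$ be the range projection of $X^{1/2}s$ in $\cb^{**}$. Then
$$
X_0:=X^{1/2}PX^{1/2}=\sup_{t>0}\,Xs(sXs+t)^{-1}sX
$$
belongs to $\cn_1$, because $Xs$ does. Moreover $0\le X_0\le X$ and $X_0s=Xs$. Thus $y^-=\alpha+X_0$ satisfies $\alpha\le y^-\le x$ and $y^-s=xs$, and $y^-=y^-n+xs\in\cn$. The same argument for $-x$ gives $y^+\in\cn$ with $x\le y^+\le\beta$ and $y^+s=xs$. In particular $\tf(y^+-y^-)=0$.

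Let $0<\eps\le1$ and $c=\eps/2$. Choose $0<\delta_0\le\eps/2$ with $8\sqrt{\delta_0(\|x\|+3)}\le\eps/4$. Lemmas \ref{density} and \ref{HB}, applied to the pair $\frac12(y^++y^-,y^+-y^-)$, give $a_0\in\ca_\sa$ and $d_0\in D_c$ such that
$$
\pm(x-a_0)\le d_0+\delta_0,\qquad a_0-d_0\ge\alpha-\delta_0,\qquad a_0+d_0\le\beta+\delta_0 .
$$
Note that $\|d_0\|\le\|x\|+1$. Repeated use of Lemma \ref{correct} gives $(a_k,d_k)\in\ca_\sa\times D_c$ with
$$
\pm(x-a_k)\le d_k+4^{-k}\delta_0,\qquad\|a_{k+1}-a_k\|,\ \|d_{k+1}-d_k\|\le2^{-k}\eps/8,
$$
since these estimates keep $\|d_k\|\le\|x\|+2$ at every stage. The sequences converge to elements $a$ and $d$ within $\eps/4$ of $a_0$ and $d_0$. We have $\pm(x-a)\le d$, and $d\in D_c$ by semicontinuity. Take $a^\pm=a\pm d$.
\end{proof}

The margin around $[\alpha,\beta]$ in $(iv)$ cannot be removed, even for a faithful finite trace. This is the conjecture in \cite[Remark 2.5]{GI}.

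\begin{exmp}\label{tight}
Let $\ca=C([0,1],M_2)$ act on $L^2([0,1],\bc^2)$, with $\tau(a)=\int_0^1\mathrm{tr}\,a(t)\,dt$. There is a Riemann measurable projection $x\neq0,1$ such that $\tau(a^+-a^-)\ge1$ whenever $a^\pm\in\ca$ and $0\le a^-\le x\le a^+$.
\end{exmp}

\begin{proof}
Let $e(\vartheta)$ be the projection onto $(\cos\vartheta,\sin\vartheta)$. Choose an increasing function $\vartheta:[0,1]\to[0,1]$ with a jump at each rational point of $(0,1)$, and set $x(t)=e(\vartheta(t))$. The entries of $x$ are Riemann integrable, so $x$ is Riemann measurable. At a jump $t$, continuity shows that $a^-(t)$ is dominated by the two distinct rank one projections $e(\vartheta(t-))$ and $e(\vartheta(t+))$. Hence $a^-(t)=0$. The jumps are dense, so $a^-=0$, while $\tau(a^+)\ge1$.
\end{proof}

\begin{rem}
In the same algebra let $K\subset[0,1]$ be a Cantor set of positive measure. The projections $e(0)$ and $e(\mathrm{dist}(\cdot,K))$ belong to $\ca$, but their supremum $e(0)+\chi_{K^c}(1-e(0))$ is not Riemann measurable. After adding a direct summand $c_0$ to make $\ca$ non-unital, this shows that \cite[Lemma 2.20]{GI} does not hold as stated. The present proof of their main theorem avoids that lemma.
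\end{rem}

\subsection{The Riemann algebra and its weight}

We first show that $\car_\cb$ always contains a largest C$^*$-algebra containing $\ca$. Set
$$
\car^0_\cb=\{x\in\cb:xs_0\in\cn,\ s_0x\in\cn\}.
$$

\begin{Prop}\label{core}
\begin{itemize}
\itm{i} $\car^0_\cb$ is a C$^*$-algebra with $\ca\subset\car^0_\cb\subset\car_\cb$, and $\theta(x)=xs_0$ is a $^*$-homomorphism from it into $\cn$.
\itm{ii} Let $\mu$ be a positive functional on $\car^0_\cb$ whose restriction $\psi$ to $\ca$ satisfies $\psi(n_0)=0$. Then $\mu=\psi\circ\theta$.
\itm{iii} If $x\in\car_\cb$ is selfadjoint and $ax+xa\in\car_\cb$ for all $a\in\ca_\sa$, then $x\in\car^0_\cb$. Hence $\car_\cb$ is closed under squares if and only if $\car_\cb=\car^0_\cb$.
\itm{iv} $\car_\cb=\car^0_\cb$ if $n$ is central, or if $n(1-z_\ca)$ is central and $\cb=\pi(\ca)''$.
\end{itemize}
\end{Prop}

\begin{proof}
$(i)$. If $x\in\car^0_\cb$, then $xs_0$ and $s_0x$ commute with $s_0$, so both equal $s_0xs_0$. Therefore $xys_0=(xs_0)(ys_0)=s_0xy$ for $x,y\in\car^0_\cb$. The space $\car^0_\cb$ is clearly selfadjoint and norm closed, and contains $\ca$. It lies in $\car_\cb$ by Theorem \ref{lebesgue}, since $xs=(xs_0)s$.

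$(ii)$. Extend $\mu$ to a positive functional on $\cb$, and then normally to $\cb^{**}$. Its restriction to $\cn$ is $\psi$, so $\mu(n_0)=0$. By the Schwarz inequality, $\mu(x)=\mu(xs_0)=\psi(\theta(x))$.

$(iii)$. The set $J_x=\{y\in\cn_1:xy\in\cn\}$ is a weak$^*$ closed right ideal of $\cn_1$. By Theorem \ref{lebesgue} it contains $s$. It also contains $\ca s$, because $xas=(ax+xa)s-a(xs)$. So it contains $\cn_1s\cn_1$, and hence $s_0$. For the last assertion use $ax+xa=(x+a)^2-x^2-a^2$.

$(iv)$. If $n$ is central, then $s=s_0$. In the second case let $q\in\ca$ be a minimal projection. Since $(aq)^*(aq)=\|aq\|^2q$, the Banach space $\ca q$ is a Hilbert space, and its unit ball is weakly compact. Kaplansky's density theorem then gives $\cb q=\ca q$. If $x\in\car_\cb$ is selfadjoint, $J_x$ therefore contains every such $q$, and so it contains $z_\ca$. Thus it contains $s+z_\ca n=1-n(1-z_\ca)$. This central projection dominates $s$, hence also $s_0$, and so $s_0\in J_x$.
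\end{proof}

This proves $(a)\Rightarrow(b)$ in Theorem \ref{main} $(i)$, and the sufficiency in Theorem \ref{main} $(ii)$.

\begin{proof}[Proof of Theorem \ref{main} $(iii)$ and $(iv)$]
Here $\car_\cb=\car^0_\cb$. For positive $x\in\car_\cb$ define $\of(x)=\tf(\theta(x))$. This map is homogeneous and semicontinuous, and it extends $\f$.

\smallskip\noindent
Step 1. {\it $\of$ is the only weight extending $\f$.}

Let $(a_k,d_k)$ be a cut for $x\ge0$, and $b_k=a_k+d_k$. Then $x\le b_k\le x+2d_k$. Applying $\omega\circ\theta$ and taking the supremum over $\omega\in F$, we get
\begin{equation}\label{squeeze}
\of(x)\le\f(b_k)\le\of(x)+2\f(d_k).
\end{equation}
So $\of(x)=\lim\f(b_k)$ for every cut, and additivity follows by adding cuts. Any weight extending $\f$ satisfies (\ref{squeeze}), which gives uniqueness.

\smallskip\noindent
Step 2. {\it If $\f$ is a trace, so is $\of$.}

Let $x\in\car_\cb$ and $x^*x\le b\in\ca$. Then $\theta(x)=vb^{1/2}$ for a contraction $v\in\cn$. Choose contractions $v_i\in\ca$ converging $^*$-strongly to $v$. For $\omega\in F$,
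$$
\omega(\theta(xx^*))=\lim_i\omega(v_ibv_i^*)\le\sup_i\f(b^{1/2}v_i^*v_ib^{1/2})\le\f(b).
$$
By Step 1, $\of(xx^*)\le\of(x^*x)$. Equality follows by symmetry.

\smallskip\noindent
Step 3. {\it $(\car_\cb,\of)$ is a Riemann algebra.}

Let $x\in\cb_\sa$ have a bounded cut $(y_k,e_k)$ in $(\car_\cb,\of)$, and let $(y,m)$ be a weak$^*$ cluster point of this cut in $\cb^{**}\times\cb^{**}$. Then $(ys_0,ms_0)$ is a cluster point of $(\theta(y_k),\theta(e_k))$. So it lies in $\cn\times\cn_+$, and $\tf(ms_0)=0$. It follows that $ms=0$. Since $\pm(x-y)\le m$, we get $xs=ys\in\cn$, and Theorem \ref{lebesgue} applies.

\smallskip\noindent
Step 4. {\it $\rho=\pi_\f\circ\theta$ is the GNS representation of $\of$.}

Let $(\overline\pi,\overline\ch,\Lambda)$ be the GNS triple of $\of$, so that $\ch_\f\subset\overline\ch$. If $g\in\ca$ and $\f(g^*g)<\infty$, the vector functional of $\Lambda(g)$ on $\ca$ vanishes at $n_0$, by Lemma \ref{facts} $(ii)$. Proposition \ref{core} $(ii)$ and polarization show that the compression of $\overline\pi$ to $\ch_\f$ is $\rho$. Since $\rho$ is multiplicative, $\ch_\f$ is invariant under $\overline\pi$.

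It remains to see that $\ch_\f=\overline\ch$. If $\of(x^*x)<\infty$, choose $b\in\ca$ with $x^*x\le b$ and $\f(b)<\infty$, and put $e_t=b(b+t)^{-1}$ for $t>0$. Then $\f(e_t^2)<\infty$, and by Lemma \ref{facts} $(i)$
$$
\|\Lambda(x)-\overline\pi(x)\Lambda(e_t)\|^2\le\f(b(1-e_t)^2)\le\f(\min(b,t))\to0\qquad(t\to0).
$$
Thus $\Lambda(x)\in\ch_\f$.
\end{proof}

\subsection{Non-central null projections}

By Proposition \ref{core} $(ii)$ and $(iii)$, $\car_\cb$ fails to be closed under squares as soon as we find
\begin{itemize}
\item[$(*)$] a state $\psi$ of $\ca$ with $\psi(n_0)=0$, and two states of $\cb$ which extend $\psi$ and differ at some element of $\car_\cb$.
\end{itemize}
The constructions below take place in $\ca^{**}$. We use Theorem \ref{lebesgue} only through its implication $(ii)\Rightarrow(i)$, so $\cn$ plays no role.

\begin{Lemma}\label{null}
Let $0\ne p\le n$ be a projection. There is a state whose support $e\le p$ has the following property: for every $\delta>0$ there is $r\in D_\delta$ with $\|r\|\le2$ and $e\le r+\delta$.
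\end{Lemma}

\begin{proof}
Take a state $\omega$ with $\omega(p)=1$, and put $f_0=p$ and $\delta_k=4^{-k}$. By Lemmas \ref{density} and \ref{HB}, every projection below $n$ is in the weak$^*$ closure of $\{r\in D_{\delta_k}:r\le2\}$. Lemma \ref{egorov} gives inductively elements $r_k$ of these sets and projections $f_k\le f_{k-1}$ with $f_k\le r_k+\delta_k$ and $\omega(f_{k-1}-f_k)\le\delta_k$. Then $f=\inf f_k$ satisfies $\omega(f)\geq2/3$, and any state supported under $f$ will do.
\end{proof}

\begin{Lemma}\label{states}
Let $e\in\ca^{**}$ be a $\sigma$-finite projection orthogonal to $z_\ca$. The states vanishing at $e$ are weak$^*$ dense in the state space of $\ca$.
\end{Lemma}

\begin{proof}
Otherwise, by separation, there are $a\in\ca_\sa$ and $t\in\br$ such that $(1-e)(a-t)(1-e)\le0$ and $h=(a-t)_+\ne0$. The range projection $p$ of $h$ then satisfies $p\wedge(1-e)=0$, so it is equivalent to a subprojection of $e$. Hence $p$ is $\sigma$-finite and orthogonal to $z_\ca$.

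Let $C_0(X)$ be a maximal abelian $^*$-subalgebra of the nonzero hereditary subalgebra $\overline{h\ca h}$ of $\ca$. The points of $X$ give orthogonal nonzero projections in $C_0(X)^{**}\subset p\ca^{**}p$. So $X$ is countable, and by Baire's theorem it has an isolated point. Let $q$ be the characteristic function of this point. The algebra $q\ca q\subset\overline{h\ca h}$ commutes with $C_0(X)$, so $q\ca q=\bc q$ by maximality. Then $q\le p\wedge z_\ca=0$, which is absurd.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
{\it Necessity in $(ii)$.} If $n$ is not central, Lemma \ref{null} with $p=n-n_0$ gives a state $\psi$ with support $e$. Embed $\ca$ diagonally in $\cb=\ca^{**}\oplus\ca^{**}$. Then $e\oplus0\in\car_\cb$. Composing $\psi$ with the two coordinate maps gives $(*)$.

\smallskip
In $(i)$ it is clear that $(b)$ implies $(c)$ and $(d)$. Suppose from now on that $(a)$ fails. Then $p=(n-n_0)(1-z_\ca)$ is nonzero.

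\smallskip\noindent
{\it Failure of $(c)$.} Take $\psi$ and $e\le p$ from Lemma \ref{null}, so that $e\in\car(\ca,\f)$. By Lemma \ref{states}, $\psi$ is the weak$^*$ limit on $\ca$ of states $\psi_i$ with $\psi_i(e)=0$. A cluster point of the $\psi_i$ in the state space of $\ca^{**}$ extends $\psi$ and vanishes at $e$. The normal extension of $\psi$ takes the value $1$ at $e$. This is $(*)$.

\smallskip\noindent
{\it Failure of $(d)$.} Let $\ca$ be separable, and let $\psi$ be any state with support $f_0\le p$. The central support $z$ of $f_0$ is orthogonal to $z_\ca$. It is $\sigma$-finite, since $z\ca^{**}\cong\pi_\psi(\ca)''$ acts on a separable space. Fix a metric for the weak$^*$ topology of the state space, and put $\delta_k=2^{-k}/100$.

We construct $r_k,u_k\in\ca_+$, projections $f_k\le f_{k-1}$ and states $\psi_k$, for $k\ge1$, such that $r_1\le1+\delta_1$ and
\begin{gather}
\f(r_k)\le\delta_k,\qquad f_k\le r_k+\delta_k,\qquad\psi(f_{k-1}-f_k)\le\delta_k,\label{ind1}\\
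u_k+r_{k+1}\le r_k+2\delta_k,\qquad\psi_k(u_k)\ge0.9,\qquad\mathrm{dist}(\psi_k,\psi)\le1/k.\label{ind2}
\end{gather}
We obtain $r_1$ and $f_1$ from Lemmas \ref{density}, \ref{HB} and \ref{egorov}, as in the proof of Lemma \ref{null}.

Suppose $r_k$ and $f_k$ have been found. Then $\psi(r_k)\ge0.99-\delta_k>0.9$. By Lemma \ref{states} there is a state $\psi_k$ within $1/k$ of $\psi$ such that $\psi_k(z)=0$ and $\psi_k(r_k)>0.9$. Since $f_k\le z$, the element $\hat u=(1-z)r_k$ satisfies
$$
\hat u+f_k\le r_k+\delta_k,\qquad\psi_k(\hat u)>0.9 .
$$
By Lemmas \ref{density} and \ref{HB}, $(\hat u,f_k)$ lies in the weak$^*$ closure of the convex set
$$
\{(u,r)\in\ca_+\times D_{\delta_{k+1}}:u+r\le r_k+2\delta_k,\ \psi_k(u)\ge0.9\}.
$$
Lemma \ref{egorov}, applied to the set of second coordinates, gives a pair $(u_k,r_{k+1})$ in this set and the projection $f_{k+1}$. This completes the induction.

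Summing the first inequality in (\ref{ind2}), we get for $m\ge k$
$$
u_k+\dots+u_m+r_{m+1}\le r_k+4\delta_k .
$$
In particular the $r_k$ and the partial sums of $\sum u_k$ are bounded by $1.1$. Now let $\pi$ be any faithful representation, and identify $\ca$ with its image. The series $x=\sum_l u_{2l}$ converges strongly in $\pi(\ca)''$, and
$$
0\le x-\sum_{2l<k}u_{2l}\le r_k+4\delta_k .
$$
By (\ref{ind1}) and Theorem \ref{lebesgue}, $x\in\car_\pi$. Extend each $\psi_k$ to a state $\mu_k$ of $\pi(\ca)''$. For even $k$ we have $x\ge u_k$, so $\mu_k(x)\ge0.9$. For odd $k$ we have $x+u_k\le1.1$, so $\mu_k(x)\le0.2$. Cluster points of $(\mu_{2k})$ and of $(\mu_{2k+1})$ extend $\psi$, and give $(*)$.
\end{proof}

\section{Change of representation}\label{sec:rep}

A faithful representation $\pi$ maps $\car(\ca,\f)$ into $\car_\pi$ and $\cu(\ca,\f)$ into $\cu_\pi$. In this section we decide whether these maps are onto. Since traces have central null projection, the following theorem answers both parts of the question in \cite[Remark 2.15]{GI}.

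\begin{Thm}\label{lift}
Let $\f$ be a semicontinuous weight on $\ca$ and $\pi$ a faithful representation.
\begin{itemize}
\itm{i} $\pi(\car(\ca,\f))=\car_\pi$.
\itm{ii} If $n$ is central, then $\pi(\cu(\ca,\f))=\cu_\pi$.
\end{itemize}
\end{Thm}

For the second statement we need cuts whose centres stay inside all the earlier intervals.

\begin{Lemma}\label{nested}
If $n$ is central, every selfadjoint $x\in\cu_\cb$ has a cut $(c_k,e_k)$ such that $\pm(c_l-c_k)\le e_k$ for all $l\ge k$.
\end{Lemma}

\begin{proof}
Let $(a_k,d_k)$ be a cut for $x$. In the first two steps we assume that $1\in\ca$ and that $\f$ is bounded.

\smallskip\noindent
Step 1. {\it $sxs\in\cn$.}

Work in the universal representation of $\cb$, where $\cn=\ca''$. Let $V$ be the set of vectors whose functional is dominated on $\ca$ by a multiple of $\f$. This is a linear space invariant under $\ca'$, so the projection onto its closure belongs to $\cn$. That projection is $s$, because $nV=0$ and $V$ contains a vector representing $\f$. For $\xi\in V$ we have $\langle a_k\xi,\xi\rangle\to\langle x\xi,\xi\rangle$. Hence $\langle xu\xi,u\xi\rangle=\langle x\xi,\xi\rangle$ for every unitary $u\in\ca'$, and $sxs$ commutes with $\ca'$.

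\smallskip\noindent
Step 2. {\it Construction of the cut.}

Write $u<v$ when $v-u$ is positive and invertible. Start with $c_1=0$ and $e_1=\|x\|+1$, and suppose that
$$
\pm(x-c_k)<e_k,\qquad\pm(c_l-c_k)<e_k\qquad(k\le l).
$$
Put $w=sxs+nc_l\in\cn$. Since $n$ commutes with $\ca$, we have $\pm(w-c_k)<e_k$ for $k\le l$. Let $\eta=1/l$. Since $s(x-w)s=0$, we have $\pm(x-w)\le\eta+\lambda n$ for large $\lambda$. Lemmas \ref{density} and \ref{HB}, applied to $(w,\lambda n)$, give $c_{l+1}\in\ca_\sa$ and $d\in D_\eta$ with
$$
\pm(c_{l+1}-c_k)<e_k\quad(k\le l),\qquad\pm(x-c_{l+1})<d+2\eta .
$$
Set $e_{l+1}=d+2\eta$. Then $\f(e_{l+1})\le(1+2\|\f\|)/l$, and the induction continues.

\smallskip\noindent
Step 3. {\it The general case.}

We may assume that $\f(d_k)\le1$ for all $k$ and, after subtracting $a_1$, that $a_1=0$. Put $b=\sum_k2^{-k}d_k/(1+\|d_k\|)$. Then $\f(b)\le1$, and $x$, $a_k$, $d_k$ all belong to the real vector space
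$$
E=\{z\in\cb_\sa:\pm z\le Cb\text{ for some }C>0\}.
$$
By Lemma \ref{facts} $(i)$ there is a summable sequence $t_j>0$ with $\sum_j\f(\min(b,t_j))<\infty$. Let $H(t)=\sum_j\min(t,t_j)$ and $h=H(b)$. Then $\f(h)<\infty$, and $t/H(t)\to0$ as $t\to0$. By Dini's theorem $(h+\eps)^{-1/2}b^{1/2}$ converges in norm as $\eps\to0$. Every $z\in E$ has the form $b^{1/2}vb^{1/2}$ with $v\in\cb^{**}$, so the norm limit
$$
z'=\lim_{\eps\to0}(h+\eps)^{-1/2}z(h+\eps)^{-1/2}\in\cb
$$
exists, and $h^{1/2}z'h^{1/2}=z$. The map $z\mapsto z'$ is linear and order preserving. It sends $E\cap\ca$ into $\ca_1=\overline{b\ca b}+\bc1$. Therefore $(a_k',d_k')$ is a cut for $x'$ with respect to the bounded functional $\f_1=\f(h^{1/2}\cdot h^{1/2})$ on $\ca_1$.

Let $p\in\cn$ be the common range projection of $h$ and $b$. By Lemma \ref{facts} $(ii)$, an element $y\in\ca_1^{**}\subset\cn_1$ satisfies $\f_1(y^*y)=0$ exactly when $yps=0$. As $ps$ commutes with $\ca_1$, these elements form a two-sided ideal. So the null projection of $\f_1$ is central, and Steps 1 and 2 apply to $(\ca_1,\f_1,x')$. Multiplying the resulting cut on both sides by $h^{1/2}$ gives the required cut for $x$.
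\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Write $\ca^{**}=\pi(\ca)''\oplus\ker\pi$, the kernel being taken in $\ca^{**}$. It is enough to lift selfadjoint elements $x$.

$(i)$. Choose $b_1\in\ca_\sa$ with $b_1\ge x$. Given $b_k\ge x$, apply Theorem \ref{lebesgue} $(iv)$ to $x-b_k\le0$ with $\eps=2^{-k}$, and add $b_k$. We obtain $a_{k+1},b_{k+1}\in\ca_\sa$ with $\f(b_{k+1}-a_{k+1})\le2^{-k}$ and
$$
b_k-\|x-b_k\|-1\le a_{k+1}\le x\le b_{k+1}\le b_k+2^{-k}.
$$
Both sequences are bounded. For $l\ge k\ge2$ we have $a_k\le b_l\le b_k+2^{1-k}$, and since $\pi$ is faithful these inequalities hold in $\ca^{**}$. Take a weak$^*$ cluster point of $(b_l)$ in $\ca^{**}$, and replace its first component by $x$. The resulting element $y$ satisfies $\pi(y)=x$ and $a_k\le y\le b_k+2^{1-k}$ for all $k\geq2$. By Theorem \ref{lebesgue}, $y\in\car(\ca,\f)$.

$(ii)$. Take the cut of Lemma \ref{nested}. The sequence $(c_l)$ is bounded, because $\pm(c_l-c_1)\le e_1$. Take a weak$^*$ cluster point of it in $\ca^{**}$, and replace the first component by $x$. The result is a lift of $x$ for which $(c_k,e_k)$ is a cut.
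\end{proof}

The hypothesis in $(ii)$ cannot be omitted.

\begin{exmp}
There are a separable unital C$^*$-algebra $\ca$, a state $\f$ and a faithful representation $\pi$ such that $\pi(\cu(\ca,\f))\ne\cu_\pi$.
\end{exmp}

\begin{proof}
Let $\Gamma=\bz_3*\bz_3$, with generators $u_0,u_1$, and let $\tau$ be the canonical trace on $\cc=C^*_r(\Gamma)$ and on the group von Neumann algebra. For $m=0,1$ let $p_{m1},p_{m2},p_{m3}\in\cc$ be the spectral projections of $u_m$. Each has trace $1/3$.

The cosets $\langle u_m\rangle\gamma$ are the vertices of a trivalent tree whose edge set is $\Gamma$. There is a function $f:\Gamma\to[-3,3]$ with mean $m$ on each coset $\langle u_m\rangle\gamma$. Indeed, give one edge the value $0$ and move outwards; on reaching a vertex of type $m$ through an edge of value $v$, give the other two edges the value $(3m-v)/2$. As an operator on $\ell^2(\Gamma)$, $f$ satisfies
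$$
\sum_{j=1}^3p_{mj}fp_{mj}=\frac13\sum_{j=1}^3u_m^jfu_m^{-j}=m .
$$
Let $\sigma$ be the direct sum of one irreducible representation of $\cc$ from each equivalence class. It is faithful, and $\sigma(\cc)''$ is a product of type I factors. By Arveson's extension theorem \cite{Ar}, $\sigma$ extends to a unital completely positive map from the bounded operators on $\ell^2(\Gamma)$ into $\sigma(\cc)''$, and this extension is a $\cc$-bimodule map. Identifying $\cc$ with $\sigma(\cc)$, the image $x_0$ of $f$ is selfadjoint and satisfies
\begin{equation}\label{compress}
\|x_0\|\le3,\qquad p_{mj}x_0p_{mj}=m\,p_{mj}.
\end{equation}

Put $\ca=C([0,1],\cc)$ and $\pi(a)=\bigoplus_t\sigma(a(t))$. The summands are disjoint, so $\pi(\ca)''$ contains the constant function $x$ with value $x_0$. Choose distinct points $t_k\in[0,1]$ and projections $q_k=p_{m_kj_k}$, $k\ge1$, so that each of the six projections occurs on a dense set of points. Define
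$$
\f(a)=3\sum_k2^{-k}\tau(q_ka(t_k)).
$$

We claim that $x\in\cu_\pi$. Given $\eta>0$, by (\ref{compress}) there is $\lambda\ge3$ with $\pm(x_0-m)\le\eta+\lambda(1-p_{mj})$ for all $m,j$. Take continuous functions $g_1,\dots,g_K:[0,1]\to[0,1]$ with disjoint supports and $g_k(t_k)=1$, and set
$$
a=\sum_{k\le K}m_kg_k,\qquad d=\sum_{k\le K}g_k\bigl(\eta+\lambda(1-q_k)\bigr)+3\Bigl(1-\sum_{k\le K}g_k\Bigr).
$$
Then $\pm(x-a)\le d$ and $\f(d)\le\eta+2^{-K}(\eta+\lambda)$. Taking $K$ large proves the claim.

Suppose that $x=\pi(y)$ with $y\in\cu(\ca,\f)$. We may take $y$ selfadjoint. A cut $(a_l,d_l)$ for $y$ is then also a cut for $x$. Let $y(t)$ be the image of $y$ in the group von Neumann algebra under the normal extension of evaluation at $t$. For $p=p_{mj}$, compressing the two sets of inequalities gives
$$
\pm p(y(t)-a_l(t))p\le pd_l(t)p,\qquad\pm p(m-a_l(t))p\le pd_l(t)p,
$$
the second being an inequality in $\cc$. Hence
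$$
|\tau(py(t))-m/3|\le2\tau(pd_l(t))\qquad\text{for all }t\text{ and }l .
$$
The right-hand side is continuous in $t$, and tends to $0$ as $l\to\infty$ at each $t_k$ with $q_k=p$. So the left-hand side is less than $1/6$ on a dense open set. Choose $t$ in all six of these sets and sum over $j$. We get $|\tau(y(t))-m|<1/2$ for both $m=0$ and $m=1$, which is impossible.
\end{proof}

\section{Appendix}

The lemmas below are variants of familiar arguments, proved in the form in which we have used them. The notation is that of Section \ref{sec:main}.

\begin{Lemma}\label{HB}
Let $C$ be a convex subset of a real Banach space $X$, and let $\xi\in X^{**}$ lie in its weak$^*$ closure. Let $T_1,\dots,T_m:X\to\cb_\sa$ be continuous affine maps whose weak$^*$ continuous extensions $X^{**}\to\cb^{**}$ satisfy $T_j\xi\ge0$. Then, for every $\delta>0$, $\xi$ lies in the weak$^*$ closure of $\{c\in C:T_jc\ge-\delta\text{ for all }j\}$.
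\end{Lemma}

\begin{proof}
A basic neighbourhood of $\xi$ is defined by finitely many inequalities $\pm(f(\cdot)-f(\xi))\ge-\delta$ with $f\in X^*$, and these can be added to the list. So it suffices to show that the set is nonempty. If it is empty, we can separate $\{(T_jc)_j:c\in C\}$ from the open convex set of all $(b_j)_j$ with $b_j+\delta$ positive and invertible. This gives positive functionals $\mu_j$ on $\cb$, not all zero, with $\sum_j\mu_j(T_jc)\le-\delta\sum_j\mu_j(1)$ on $C$. Passing to the limit, $\sum_j\mu_j(T_j\xi)<0$, a contradiction.
\end{proof}

\begin{Lemma}\label{cutdown}
Let $z,h,g$ be selfadjoint operators with $\pm z\le h$, $0\le g\le1$ and $(1-g)h(1-g)\le\delta$. Then $\|z-gzg\|\le2\sqrt{\delta\|h\|}$.
\end{Lemma}

\begin{proof}
Write $z=h^{1/2}vh^{1/2}$ with $\|v\|\le1$. Then $\|(1-g)z\|\le\sqrt{\delta\|h\|}$, and $z-gzg=(1-g)z+gz(1-g)$.
\end{proof}

The next lemma is close to the positive bipolar theorems of Haagerup \cite{Ha}; see also \cite{Choi}.

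\begin{Lemma}\label{density}
If $c>0$, $y\in\ca^{**}_+$ and $\tf(y)\le c$, then $y$ lies in the weak$^*$ closure of $D_c$. In particular $\tf=\f$ on $\ca_+$.
\end{Lemma}

\begin{proof}
A selfadjoint functional bounded above by $c$ on the convex set $C=D_c-\ca_+$ is positive and, by homogeneity, dominated by $\f$. Its value at $y$ is therefore at most $c$. By the bipolar theorem $y$ lies in the weak$^*$ closure of $C$. By Lemma \ref{HB}, for each $\delta>0$ it is a weak$^*$ limit of elements $b\in C$ with $-\delta\le b\le\|y\|+\delta$.

For such a $b$ choose $d\in D_c$ with $b\le d$, and put $g=g_\delta(d)$ and $b'=g(b+\delta)g\in\ca$. By (\ref{gdelta}) we have $0\le b'\le d$ and $(1-g)(b+\delta)(1-g)\le\delta$. So $b'\in D_c$, and Lemma \ref{cutdown} gives
$$
\|b-b'\|\le\delta+2\sqrt{\delta(\|y\|+2\delta)}.
$$
Since balls are weak$^*$ compact, the distance from $y$ to the weak$^*$ closure of $D_c$ obeys the same bound. Let $\delta\to0$.

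Finally, $D_c$ is convex and norm closed, hence weakly closed in $\ca$. So $a\in\ca_+$ and $\tf(a)\le c$ imply $\f(a)\le c$.
\end{proof}

\begin{Lemma}\label{facts}
\begin{itemize}
\itm{i} If $b\in\ca_+$ and $\f(b)<\infty$, then $\f(\min(b,t))\to0$ as $t\to0$.
\itm{ii} If $g\in\ca$ and $\f(g^*g)<\infty$, then $\psi=\f(g^*\cdot g)$ is a positive functional on $\ca+\bc1$, and $\psi(y)=\tf(g^*yg)$ for all positive $y\in\cn_1$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$. We have $\f(\min(b,t))=\f(b)-\f((b-t)_+)$, and $\f$ is semicontinuous.

$(ii)$. For $\omega\in F$ the functional $\psi-\omega(g^*\cdot g)$ is positive. Its norm $\f(g^*g)-\omega(g^*g)$ can be made arbitrarily small.
\end{proof}

The last lemma is the basic step in the noncommutative Egorov theorem \cite{Saito}.

\begin{Lemma}\label{egorov}
Let the projection $f\in\ca^{**}$ lie in the weak$^*$ closure of a convex set $C\subset\ca_+$. For every state $\psi$ and every $\delta>0$ there are $r\in C$ and a projection $f'\le f$ such that $f'\le r+\delta$ and $\psi(f-f')\le\delta$.
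\end{Lemma}

\begin{proof}
By convexity $f$ lies in the $\sigma$-strong closure of $C$. So we can choose $r\in C$ such that $T=f(1-r)^2f$ satisfies $\psi(T)\le\delta^3/4$. Put $f'=f-\chi_{(\delta^2/4,\infty)}(T)$. Then $\psi(f-f')\le\delta$ and $\|(r-1)f'\|\le\delta/2$. Hence
$$
r-f'=(r-1)f'+f'(r-1)(1-f')+(1-f')r(1-f')\ge-\delta,
$$
because the last term is positive and the sum of the first two has norm at most $\delta$.
\end{proof}

\end{document}
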